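\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\uvec}{\mathbf{u}}
\newcommand{\dvec}{\mathbf{d}}
\newcommand{\wvec}{\mathbf{w}}
\newcommand{\hvec}{\mathbf{h}}
\newcommand{\gvec}{\mathbf{g}}
\newcommand{\qvec}{\mathbf{q}}
\newcommand{\zvec}{\mathbf{z}}
\newcommand{\evec}{\mathbf{e}}
\newcommand{\muvec}{\boldsymbol{\mu}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Gdiv}{\mathbf{G}_{div}}
\newcommand{\Vdiv}{\mathbf{V}_{div}}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dive}{div}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
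\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{oss}{Remark}

\begin{document}

\title{\large\textbf{A SHORT CONSTRUCTION OF THE TRAJECTORY ATTRACTOR
FOR THE 3D SUN-LIU MODEL}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorems of Frigeri and Rocca on the
trajectory attractor of the three-dimensional Sun-Liu system for nematic liquid
crystals. The mean of the energy over a unit time interval satisfies a linear
differential inequality. This yields an absorbing set, and the attractor is the
intersection of the translates of its closure. Neither an integral Gronwall
lemma nor an abstract theorem on attractors is needed. The potential is only
assumed to be smooth, nonnegative, semiconvex and superquadratic, and the
inclusion of the attractor in the trajectory space is obtained with no upper
bound on its growth. The proof covers Neumann and time-dependent Dirichlet
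conditions for the director.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the long-time behavior of weak solutions to the system
\begin{align}
&\uvec_t+\dive\Qm+\nabla\pi=\dive\big(\nu(\nabla\uvec+\nabla^T\uvec)\big)+\hvec,
\qquad\dive\uvec=0,\label{sy1}\\
&\dvec_t+\qvec=-\muvec,\qquad\muvec:=-\Delta\dvec+\nabla W(\dvec),\label{sy2}
\end{align}
in a smooth bounded domain $\Omega\subset\mathbb{R}^3$ with boundary $\Gamma$,
where
\begin{align}
\Qm&:=\uvec\otimes\uvec+\nabla\dvec\odot\nabla\dvec
-\alpha\,\muvec\otimes\dvec+(1-\alpha)\,\dvec\otimes\muvec,\label{defQ}\\
\qvec&:=\uvec\cdot\nabla\dvec-\alpha\,\dvec\cdot\nabla\uvec
+(1-\alpha)\,\dvec\cdot\nabla^T\uvec.\label{defq}
\end{align}
The unknowns are the velocity $\uvec$, which vanishes on $\Gamma$, the pressure
$\pi$ and the director $\dvec$. The viscosity $\nu>0$, the shape parameter
$\alpha\in[0,1]$ and the force $\hvec$ are given, and
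$(\nabla\dvec\odot\nabla\dvec)_{ij}=\partial_i\dvec\cdot\partial_j\dvec$. The
potential $W$ penalizes deviations from $|\dvec|=1$, the model case being
$W(\dvec)=(|\dvec|^2-1)^2$.

Sun and Liu \cite{SL} derived this system by adding the stretching of the
director, together with the matching stress, to the model of Lin and Liu
\cite{LL}. Global weak solutions were constructed by Cavaterra and Rocca
\cite{CR}. Attractors in two dimensions are studied in \cite{GW}, and
convergence to equilibria in \cite{PRS}. Since weak solutions in three
dimensions are not known to be unique, it is natural to let time translations
act on whole trajectories, as in the work of Sell \cite{Se} and of Chepyzhov and
Vishik \cite{CV,CVbook} (see also the survey \cite{Ze}).

In this setting Frigeri and Rocca \cite[Theorems 3, 4 and 5]{FR} proved the
existence of the uniform trajectory attractor. Theirs is the closest earlier
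work, and the only proof of these theorems known to us. It applies a variant
\cite{FG} of Ball's integral Gronwall lemma \cite{Ba} to the energy inequality,
propagates the resulting decay to each norm of the solution, and concludes by an
abstract theorem from \cite{CVbook}.

Our proof is shorter for three reasons. First, if $\cE$ is the energy, then the
mean $y(s)=\int_s^{s+1}\cE$ is locally Lipschitz, and the energy inequality
between $s$ and $s+1$ reads $y'+ky\le K$. So the possible jumps of $\cE$, which
are the reason for Ball's lemma, play no role. Second, the coercivity of the
dissipation takes only two integrations by parts, after which H\"older's
inequality at a fixed time bounds all other norms by the energy. Third, we work
throughout with one set, that of the trajectories whose energy stays below a
fixed level. It gives a formula for the attractor, from which all the stated
properties can be read off. As a by-product, one structural assumption of
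\cite{FR} disappears, and the sixth-order growth condition is needed for only
one of the three conclusions for which it was assumed there.

The individual tools are classical. Moving averages go back to Steklov, and
time-integrated norms are used in place of pointwise values in \cite{Se,MP}.
Testing $\muvec$ with $\dvec$ is customary for Allen-Cahn equations, and
$\omega$-limit sets are the usual way to build attractors \cite{Te2}. The $H^2$
estimate and the choice of the space $L^{3/2}$ come from \cite{CR}. Our passage
to the limit follows the compactness scheme of \cite{FR}. That an attractor can
be built without closedness of the trajectory space is pointed out in \cite{FR}
(see also \cite{CL}). No result of \cite{FR} enters our proofs.

\paragraph{Plan of the paper.}
Section~\ref{sec:neu} concerns the Neumann problem. The setting is fixed in
Subsection~\ref{preli}, the main theorem is proved in Subsection~\ref{general},
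and its version for polynomial potentials is deduced in Subsection~\ref{poly}.
Section~\ref{sec:dir} treats Dirichlet data, and Section~\ref{further} records a
consequence on attraction in norm.

\section{The case of Neumann boundary conditions for $\dvec$}
\label{sec:neu}

\subsection{Notation and preliminaries}
\label{preli}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\Omega)$, for scalar and vector fields alike. The closures of the
solenoidal test fields in $L^2$ and $H^1_0$ are $\Gdiv$ and $\Vdiv$, the latter
normed by $\|\nabla\uvec\|$. Put
$Y:=\{\varphi\in W^{1,3}_0(\Omega)^3:\dive\varphi=0\}$ and
\[
X_1:=\Vdiv\times H^2(\Omega)^3,\qquad X_0:=\Gdiv\times H^1(\Omega)^3,\qquad
X_{-1}:=Y'\times L^{3/2}(\Omega)^3.
\]
Local spaces in time refer to $[0,\infty)$, the subscript $w$ denotes the weak
topology, and $\|f\|_{L^2_{tb}(X)}^2:=\sup_{s\ge0}\int_s^{s+1}\|f\|_X^2$.
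Translations are denoted by $T(t)f:=f(t+\cdot)$. A function is
\emph{translation compact} (tr.-c.) in a space if its translates form a
relatively compact set there.

On the potential we assume
\begin{description}
\item[(W0)] $W\in C^2(\mathbb{R}^3)$, $W\ge0$, $D^2W\ge-LI$ for some $L\ge0$,
and $W(\zvec)/|\zvec|^2\to\infty$ as $|\zvec|\to\infty$.
\end{description}
The energy of $\wvec=[\uvec,\dvec]\in X_0$ is
\[
\cE(\wvec):=\frac12\|\uvec\|^2+\frac12\|\nabla\dvec\|^2+\int_\Omega W(\dvec).
\]
By Rellich's theorem and Fatou's lemma, $\cE$ is sequentially weakly lower
semicontinuous on $X_0$. Along a trajectory we abbreviate $\cE(\wvec(t))$ to
$\cE(t)$.

Trajectories will belong to
\[
\cW_{loc}^+:=\{\wvec\in L^\infty_{loc}(X_0)\cap L^2_{loc}(X_1):
\wvec_t\in L^2_{loc}(X_{-1})\}.
\]
We say that $\wvec_m\to\wvec$ in $\Theta_{loc}^+$ if, for every $M>0$,
$\wvec_m\rightharpoonup\wvec$ weakly$^*$ in $L^\infty(0,M;X_0)$ and weakly in
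$L^2(0,M;X_1)$, and $\partial_t\wvec_m\rightharpoonup\wvec_t$ weakly in
$L^2(0,M;X_{-1})$. As in \cite{FR}, the topology is specified by these
sequences: a set is closed if it contains the limits of its convergent
sequences. This topology is Hausdorff, being finer than that of
$L^2_{loc,w}(X_0)$, and each $T(t)$ is continuous. Set
\[
\|\wvec\|_b:=\|\wvec\|_{L^\infty(0,\infty;X_0)}+\|\wvec\|_{L^2_{tb}(X_1)}
+\|\wvec_t\|_{L^2_{tb}(X_{-1})}.
\]
The space $\cW_b^+$ consists of the $\wvec$ for which $\|\wvec\|_b$ and
$\|\cE(\wvec)\|_{L^\infty(0,\infty)}$ are finite. Its metric is
\[
\rho(\wvec_1,\wvec_2):=\|\wvec_1-\wvec_2\|_b
+\Big\|\int_\Omega\big(W(\dvec_1)-W(\dvec_2)\big)\Big\|_{L^\infty(0,\infty)}^{1/2},
\]
so a set is bounded in $\cW_b^+$ exactly when those two quantities are bounded
on it.

We use three standard facts about these spaces.
\begin{description}
\item[(F1)] Each $\wvec\in\cW_{loc}^+$ is identified with its weakly continuous
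$X_0$-valued representative \cite[Chap.~III, Lemma~1.4]{Te1}. If
$\wvec_m\to\wvec$ in $\Theta_{loc}^+$, then for every $t\ge0$ the sequence
$\wvec_m(t)$ is bounded in $X_0$ and tends weakly to $\wvec(t)$ in $X_{-1}$,
hence in $X_0$. In particular $\cE(\wvec(t))\le\liminf_m\cE(\wvec_m(t))$.
\item[(F2)] Convergence in $\Theta_{loc}^+$ implies strong convergence in
$L^2(0,M;\Gdiv\times W^{1,4}(\Omega)^3)$ for all $M$. This is the Aubin-Lions
lemma \cite{Si}, since $\Gdiv\times W^{1,4}(\Omega)^3$ contains $X_1$ compactly
and embeds in $X_{-1}$.
\item[(F3)] The balls $\{\|\wvec\|_b\le r\}$ are compact and metrizable in
$\Theta_{loc}^+$. Indeed, they are sequentially compact by the Banach-Alaoglu
theorem, and so by (F2) their convergence is that of the metric space
$L^2_{loc}(X_0)$.
\end{description}

\begin{defn}\label{traj}
For $\hvec\in L^2_{loc}(\Vdiv')$, the trajectory space $\cK_{\hvec}^+$ is formed
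by the $\wvec\in\cW_{loc}^+$ with $\cE(\wvec)\in L^\infty_{loc}$ and
$\dn\dvec=0$ on $\Gamma$ that satisfy \eqref{sy2} almost everywhere, the
identity
\begin{equation}\label{weak}
\langle\uvec_t,\varphi\rangle
=\big(\Qm-\nu(\nabla\uvec+\nabla^T\uvec),\nabla\varphi\big)
+\langle\hvec,\varphi\rangle\qquad\forall\varphi\in Y
\end{equation}
at almost every time, and the energy inequality
\begin{equation}\label{ei}
\cE(t)+\int_s^t\big(\|\muvec\|^2+\nu\|\nabla\uvec\|^2\big)
\le\cE(s)+\int_s^t\langle\hvec,\uvec\rangle
\end{equation}
for almost every $s>0$ (these $s$ are called admissible) and every $t\ge s$.
\end{defn}

\begin{oss}
This is the setting of \cite{FR}. There the space for $\uvec_t$ is written
$W^{-1,3/2}(\Omega)^3$. It has to be understood modulo gradients, that is, as
$Y'$, because \eqref{weak} involves only solenoidal test fields; this is the
norm that is estimated from \eqref{weak} in \cite{FR}. The existence theory of
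\cite{CR} serves only to ensure that the trajectory spaces, and hence the
attractors, are nonempty.
\end{oss}

Fix $\hvec_0\in L^2_{tb}(\Vdiv')$. The symbol space $\Sigma:=\cH_+(\hvec_0)$ is
the closure of $\{T(t)\hvec_0\}_{t\ge0}$ in $L^2_{loc,w}(\Vdiv')$. Its elements
satisfy $\|\hvec\|_{L^2_{tb}(\Vdiv')}\le\|\hvec_0\|_{L^2_{tb}(\Vdiv')}$, so it
is compact and metrizable. Each $T(t)$ maps $\Sigma$ continuously into itself,
and the $\omega$-limit set of $\Sigma$ is
$\omega(\Sigma)=\bigcap_{t\ge0}T(t)\Sigma$. For $S\subset\Sigma$ we put
$\cK_S^+:=\bigcup_{\hvec\in S}\cK_{\hvec}^+$. Clearly
$T(t)\cK_{\hvec}^+\subset\cK_{T(t)\hvec}^+$.

\begin{defn}
Let $S=\Sigma$ or $S=\omega(\Sigma)$. A set $P\subset\cW_{loc}^+$ attracts
$\cK_S^+$ if, whenever $B\subset\cK_S^+$ is bounded in $\cW_b^+$ and $\cO$ is a
neighborhood of $P$ in $\Theta_{loc}^+$, we have $T(t)B\subset\cO$ for all large
$t$. The uniform trajectory attractor $\cA_S$ is a compact attracting set that
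is contained in every compact attracting set.
\end{defn}

\subsection{The trajectory attractor for a general potential $W$}
\label{general}

Parts of the main theorem require the following further assumptions.
\begin{description}
\item[(H)] $\hvec_0$ is tr.-c. in $L^2_{loc}(\Vdiv')$, or
$\hvec_0\in L^2_{tb}(\Gdiv)$.
\item[(W2)] $W(\zvec)\le b(1+|\zvec|^6)$ on $\mathbb{R}^3$, for some $b>0$.
\end{description}

\begin{thm}\label{main}
Assume {\bf (W0)} and $\hvec_0\in L^2_{tb}(\Vdiv')$.
\begin{enumerate}
\item[(i)] We have $\cK_\Sigma^+\subset\cW_b^+$, and the uniform trajectory
attractors $\cA_\Sigma$ and $\cA_{\omega(\Sigma)}$ exist. They are compact in
$\Theta_{loc}^+$, bounded in $\cW_b^+$ and strictly invariant under $\{T(t)\}$.
\item[(ii)] Under {\bf (H)},
$\cA_\Sigma=\cA_{\omega(\Sigma)}\subset\cK_{\omega(\Sigma)}^+\subset\cK_\Sigma^+$.
\item[(iii)] Under {\bf (H)} and {\bf (W2)}, $\cK_\Sigma^+$ is closed in
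$\Theta_{loc}^+$.
\end{enumerate}
\end{thm}

\begin{oss}\label{compare}
Theorem~\ref{main} contains \cite[Theorem 3]{FR}. Assumption {\bf (W1)} of that
paper asks that $0\le W\in C^2$ split as $W_1+W_2$, with $W_1$ convex,
$\nabla W_2$ Lipschitz, and
\[
W_1\le c_0(1+|\nabla W_1|^2),\qquad
W_1(\zvec)\ge c_1|\zvec|^{2+\delta}-c_2\quad(c_1,\delta>0).
\]
Even without the first of these inequalities, {\bf (W0)} follows, with $L$ the
Lipschitz constant of $\nabla W_2$, because $W_2$ grows at most quadratically.
Moreover, in \cite{FR} conclusion (ii) is obtained under {\bf (W2)}.
\end{oss}

Below, $c$ denotes positive constants depending only on $\Omega$, $\nu$, $W$ and
$\|\hvec_0\|_{L^2_{tb}(\Vdiv')}$. By Taylor's formula and the growth of $W$, for
all $\zvec,\zvec'\in\mathbb{R}^3$,
\begin{align}
&\nabla W(\zvec)\cdot(\zvec-\zvec')
\ge W(\zvec)-W(\zvec')-\tfrac L2|\zvec-\zvec'|^2,\label{taylor}\\
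&(L+1)|\zvec|^2\le\tfrac12W(\zvec)+c.\label{growth}
\end{align}
In particular $\|\wvec\|_{X_0}^2\le c(1+\cE(\wvec))$.

\begin{lem}\label{coerc}
If {\bf (W0)} holds and $\dvec\in H^2(\Omega)^3$ satisfies $\dn\dvec=0$, then
\begin{equation}\label{co}
\|\dvec\|_{H^2}^2+\int_\Omega W(\dvec)\le c(1+\|\muvec\|^2).
\end{equation}
\end{lem}

\begin{proof}
Test $\muvec$ with $\dvec$ and use \eqref{taylor} with $\zvec'=0$:
\[
\|\nabla\dvec\|^2+\int_\Omega W(\dvec)\le(\muvec,\dvec)+\tfrac L2\|\dvec\|^2+c
\le\tfrac12\|\muvec\|^2+\tfrac{L+1}2\|\dvec\|^2+c.
\]
By \eqref{growth}, this gives \eqref{co} with $H^1$ in place of $H^2$. Since
$\dvec$ is bounded, $\nabla W(\dvec)\in H^1(\Omega)^3$, and a second integration
by parts yields
\begin{equation}\label{lap}
\|\muvec\|^2\ge\|\Delta\dvec\|^2
+2\sum_i\big(D^2W(\dvec)\partial_i\dvec,\partial_i\dvec\big)
\ge\|\Delta\dvec\|^2-2L\|\nabla\dvec\|^2.
\end{equation}
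The elliptic estimate $\|\dvec\|_{H^2}\le c(\|\Delta\dvec\|+\|\dvec\|)$ finishes
the proof.
\end{proof}

Theorem~\ref{main} will follow from two propositions. The first says that the
energy is dissipated and controls everything else.

\begin{prop}\label{diss}
Under the assumptions of Theorem~\ref{main} there are $k,K>0$ such that every
$\wvec\in\cK_\Sigma^+$ satisfies
\begin{equation}\label{decay}
\cE(t)\le e^{-k(t-1)}\int_0^1\cE+\frac Kk+K\qquad\forall t\ge1
\end{equation}
and, for all $s\ge0$,
\begin{multline}\label{control}
\int_s^{s+1}\Big(\|\wvec\|_{X_1}^2+\|\muvec\|^2+\|\Qm\|_{L^{3/2}}^2
+\|\qvec\|_{L^{3/2}}^2+\|\wvec_t\|_{X_{-1}}^2\Big)\\
\le c\big(1+\|\cE\|_{L^\infty(s,s+1)}\big)^2.
\end{multline}
Consequently $\wvec\in\cW_b^+$ and
$\|\wvec\|_b\le c(1+\|\cE\|_{L^\infty(0,\infty)})$.
\end{prop}

\begin{proof}
Let $\cD:=\cE+\|\wvec\|_{X_1}^2+\|\muvec\|^2$. Lemma~\ref{coerc} and
Poincar\'e's inequality provide $k>0$ such that
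$k\cD\le\|\muvec\|^2+\frac\nu2\|\nabla\uvec\|^2+1$. Also
$\langle\hvec,\uvec\rangle\le\frac\nu2\|\nabla\uvec\|^2
+\frac1{2\nu}\|\hvec\|_{\Vdiv'}^2$. Hence \eqref{ei} gives, with
$K:=1+\frac1{2\nu}\|\hvec_0\|_{L^2_{tb}(\Vdiv')}^2$,
\begin{equation}\label{key}
\cE(t)+k\int_s^t\cD\le\cE(s)+K
\qquad\text{for admissible $s$ and all $t\in[s,s+1]$.}
\end{equation}
The function $y(s):=\int_s^{s+1}\cE$ is locally Lipschitz on $[0,\infty)$. Since
$\cD\ge\cE$, the choice $t=s+1$ shows that, almost everywhere,
\[
y'(s)=\cE(s+1)-\cE(s)\le-ky(s)+K.
\]
Thus $y(s)\le e^{-ks}y(0)+K/k$. Now fix $t\ge1$ and integrate \eqref{key} over
$s\in(t-1,t)$. We get $\cE(t)\le y(t-1)+K$, which proves \eqref{decay}.

Next, letting admissible times decrease to any given $s\ge0$ in \eqref{key}, we
find $k\int_s^{s+1}\cD\le\|\cE\|_{L^\infty(s,s+1)}+K$. Every term of $\Qm$ and
$\qvec$ is a product of two factors. Either both are components of
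$(\uvec,\nabla\dvec)$, or one is a component of $\dvec$ and the other of
$(\nabla\uvec,\muvec)$. From $\|fg\|_{L^{3/2}}\le\|f\|\,\|g\|_{L^6}$ and
$H^1\subset L^6$ we obtain in both cases
\[
\|\Qm\|_{L^{3/2}}^2+\|\qvec\|_{L^{3/2}}^2\le c\|\wvec\|_{X_0}^2\cD
\le c(1+\cE)\cD.
\]
By \eqref{sy2} and \eqref{weak} it follows that
$\|\wvec_t\|_{X_{-1}}^2\le c(1+\cE)\cD+c\|\hvec\|_{\Vdiv'}^2$. Integration gives
\eqref{control}. Finally, $\cE$ is bounded on $(0,1)$ by Definition~\ref{traj}
and on $[1,\infty)$ by \eqref{decay}, whence the last assertion.
\end{proof}

The second proposition says that limits of trajectories with bounded energy are
trajectories.

\begin{prop}\label{clos}
Assume in addition {\bf (H)}. Let $\wvec_m\in\cK_{\hvec_m}^+$, with
$\hvec_m\to\hvec$ in $\Sigma$ and $\wvec_m\to\wvec$ in $\Theta_{loc}^+$. If
$\{\cE(\wvec_m)\}$ is bounded in $L^\infty(0,M)$ for every $M$, then
$\wvec\in\cK_{\hvec}^+$.
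\end{prop}

\begin{proof}
We have $\cE(\wvec)\in L^\infty_{loc}$ by (F1), and the boundary condition is
preserved by weak convergence in $L^2(0,M;H^2)$. By (F2) we may pass to a
subsequence such that $\wvec_m(s)\to\wvec(s)$ in $\Gdiv\times W^{1,4}(\Omega)^3$
for almost every $s>0$. At these times $\dvec_m(s)\to\dvec(s)$ uniformly in
$\Omega$, so that
\begin{equation}\label{ae}
\cE(\wvec_m(s))\to\cE(\wvec(s)),\qquad
\nabla W(\dvec_m(s))\to\nabla W(\dvec(s))\ \text{ uniformly.}
\end{equation}
By \eqref{control}, $\nabla W(\dvec_m)=\muvec_m+\Delta\dvec_m$ is bounded in
$L^2(\Omega\times(0,M))$. Its weak limit is identified by \eqref{ae}, so
$\muvec_m\rightharpoonup\muvec$ in that space. Each product in $\Qm_m$ and
$\qvec_m$ now has one factor that converges weakly in $L^2(\Omega\times(0,M))$
and another, a component of $(\uvec_m,\dvec_m,\nabla\dvec_m)$, that converges
strongly. Hence $\Qm_m\to\Qm$ and $\qvec_m\to\qvec$ as distributions and, by
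\eqref{control}, weakly in $L^2(0,M;L^{3/2})$. Equations \eqref{sy2} and
\eqref{weak} therefore pass to the limit.

Under {\bf (H)} the translates of $\hvec_0$ have compact closure in
$L^2_{loc}(\Vdiv')$ or in $L^2_{loc,w}(\Gdiv)$. A continuous injection of a
compact space into a Hausdorff space is a homeomorphism onto a closed set, so
this closure is $\Sigma$, with the same topology. Thus $\hvec_m\to\hvec$ either
strongly in $L^2(0,M;\Vdiv')$ or weakly in $L^2(0,M;\Gdiv)$. As
$\uvec_m\to\uvec$ weakly in $L^2(0,M;\Vdiv)$ and strongly in $L^2(0,M;\Gdiv)$,
in both cases
$\int_s^t\langle\hvec_m,\uvec_m\rangle\to\int_s^t\langle\hvec,\uvec\rangle$.
Almost every $s$ satisfies \eqref{ae} and is admissible for all the $\wvec_m$.
For such $s$ and any $t\ge s$, the right-hand side of \eqref{ei} converges,
while the left-hand side is lower semicontinuous by (F1) and the weak
convergence of $\muvec_m$ and $\nabla\uvec_m$. So $\wvec$ satisfies \eqref{ei}.
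\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $S$ be $\Sigma$ or $\omega(\Sigma)$, put $R:=1+K+K/k$, and define
\[
\cP_S:=\{\wvec\in\cK_S^+:\cE(\wvec(t))\le R\ \text{ for all }t\ge0\}.
\]
Then $T(t)\cP_S\subset\cP_S$. By \eqref{decay}, every bounded $B\subset\cK_S^+$
satisfies $T(t)B\subset\cP_S$ for large $t$. By Proposition~\ref{diss}, (F3) and
(F1), the closure $\overline{\cP_S}$ is compact, metrizable and bounded in
$\cW_b^+$. So the sets $\cC_t:=T(t)\overline{\cP_S}=\overline{T(t)\cP_S}$ are
compact and decrease with $t$. We claim that the attractor is
\begin{equation}\label{formula}
\cA_S:=\bigcap_{t\ge0}\cC_t .
\end{equation}
This set is compact and bounded. Continuous maps commute with decreasing
intersections of compact sets, so $T(s)\cA_S=\bigcap_t\cC_{t+s}=\cA_S$. By
compactness, any open set containing $\cA_S$ contains some $\cC_t$; as $\cP_S$
absorbs bounded sets, $\cA_S$ is attracting. Finally, let $P$ be compact and
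attracting, and let $\wvec\notin P$. The topology being Hausdorff, $P$ has a
neighborhood $\cO$ with $\wvec\notin\overline{\cO}$. Since $\cP_S$ is bounded,
$\cC_t\subset\overline{\cO}$ for large $t$. Hence $\wvec\notin\cA_S$, and
$\cA_S\subset P$.

(ii) Let $\wvec\in\cA_\Sigma$. By \eqref{formula}, $\wvec$ is the limit of a
sequence $\wvec_m\in T(m)\cP_\Sigma$. We have $\wvec_m\in\cK_{\hvec_m}^+$ with
$\hvec_m\in T(m)\Sigma$, and a subsequence of $\{\hvec_m\}$ converges to some
$\hvec\in\omega(\Sigma)$. The energies are at most $R$, so
Proposition~\ref{clos} and (F1) give $\wvec\in\cP_{\omega(\Sigma)}$. Thus
$\cA_\Sigma\subset\cK_{\omega(\Sigma)}^+$, and
$\cA_\Sigma=T(t)\cA_\Sigma\subset T(t)\cP_{\omega(\Sigma)}$ for all $t$, whence
$\cA_\Sigma\subset\cA_{\omega(\Sigma)}$. The opposite inclusion holds because
$\cP_{\omega(\Sigma)}\subset\cP_\Sigma$.

(iii) A convergent sequence in $\cK_\Sigma^+$ is bounded in $L^\infty(0,M;X_0)$.
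By {\bf (W2)} and $H^1\subset L^6$, its energies are bounded in $L^\infty(0,M)$.
Its symbols have a convergent subsequence, and Proposition~\ref{clos} applies.
\end{proof}

\subsection{The trajectory attractor for a polynomial potential $W$}
\label{poly}

Suppose now that
\begin{description}
\item[(W3)] $C_1(|\zvec|^p-1)\le W(\zvec)\le C_2(1+|\zvec|^p)$ on
$\mathbb{R}^3$, for some $p>2$ and $C_1,C_2>0$.
\end{description}
Let $\cW_{p,loc}^+$ consist of the $\wvec\in\cW_{loc}^+$ with
$\dvec\in L^\infty_{loc}(L^p)$. Convergence in $\Theta_{p,loc}^+$ means
convergence in $\Theta_{loc}^+$ together with weak$^*$ convergence of the
directors in $L^\infty(0,M;L^p)$ for all $M$. The space $\cW_{p,b}^+$ is defined
by the norm $\|\wvec\|_b+\|\dvec\|_{L^\infty(0,\infty;L^p)}$.

\begin{thm}\label{main2}
Assume {\bf (W0)}, {\bf (W3)} and $\hvec_0\in L^2_{tb}(\Vdiv')$. Then
Theorem~\ref{main} holds with $\cW_{p,loc}^+$, $\Theta_{p,loc}^+$, $\cW_{p,b}^+$
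in place of $\cW_{loc}^+$, $\Theta_{loc}^+$, $\cW_b^+$, and {\bf (W2)} is not
needed in (iii).
\end{thm}

\begin{proof}
By {\bf (W3)}, a bound on $\int_\Omega W(\dvec)$ is equivalent to a bound on
$\|\dvec\|_{L^p}$. So the two settings have the same trajectory spaces and the
same bounded sets. On $\overline{\cP_S}$ the directors are bounded in
$L^\infty(0,\infty;L^p)$, and therefore the two notions of convergence coincide
there. The proofs of (i) and (ii) are then unchanged. In (iii), the energies of
a sequence converging in $\Theta_{p,loc}^+$ are bounded in $L^\infty(0,M)$ by
{\bf (W3)}.
\end{proof}

This contains \cite[Theorem 4]{FR}, where $W$ satisfies {\bf (W3)} and splits as
in Remark~\ref{compare}, and hence satisfies {\bf (W0)}.

\section{The case of Dirichlet boundary conditions for $\dvec$}
\label{sec:dir}

We now prescribe $\dvec|_\Gamma=\gvec$. Let $\Xi_{loc}^+$ be the space of
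$\gvec\in C([0,\infty);H^{3/2}(\Gamma)^3)$ with
$\gvec_t\in L^2_{loc}(H^{-1/2}(\Gamma)^3)$. Convergence in it means locally
uniform convergence of $\gvec$ and strong local convergence of $\gvec_t$. We
write $\Xi_{loc,w}^+$ when $\gvec_t$ is only required to converge weakly. Assume
\begin{description}
\item[(G)] $\gvec_0$ is tr.-c. in $C([0,\infty);H^{3/2}(\Gamma)^3)$ and
$\partial_t\gvec_0\in L^2_{tb}(H^{-1/2}(\Gamma)^3)$.
\end{description}
The closure $\cH_+(\gvec_0)$ of the translates of $\gvec_0$ in $\Xi_{loc,w}^+$
is then compact and metrizable, and there is $\gamma$ such that
\[
\sup_{t\ge0}\|\gvec(t)\|_{H^{3/2}(\Gamma)}
+\|\gvec_t\|_{L^2_{tb}(H^{-1/2}(\Gamma))}\le\gamma
\qquad\forall\gvec\in\cH_+(\gvec_0).
\]
The symbol space is now $\Sigma:=\cH_+(\gvec_0)\times\cH_+(\hvec_0)$. The
trajectory space $\cK_{\gvec,\hvec}^+$ is given by Definition~\ref{traj} with
the new boundary condition, and with the term
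\begin{equation}\label{bdry}
\int_s^t\langle\gvec_t,\dn\dvec\rangle_{H^{-1/2}(\Gamma),H^{1/2}(\Gamma)}
\end{equation}
added to the right-hand side of \eqref{ei}. The next result contains
\cite[Theorem 5]{FR}.

\begin{thm}\label{mainDir}
Assume {\bf (G)}. Then Theorems~\ref{main} and~\ref{main2} hold for the
Dirichlet problem, provided that {\bf (H)} is supplemented by the requirement
that $\gvec_0$ be tr.-c. in $\Xi_{loc}^+$.
\end{thm}

\begin{proof}
The boundary condition was used in three places: in Lemma~\ref{coerc}, in
\eqref{key} and in Proposition~\ref{clos}. We check each of them, allowing $c$
to depend on $\gamma$.

\emph{Estimate \eqref{co}.} At a fixed time, extend $\gvec$ to
$\evec\in H^2(\Omega)^3$ with $\|\evec\|_{H^2}\le c$, so that also
$\|\evec\|_{L^\infty}\le c$. Testing $\muvec$ with
$\dvec-\evec\in H^1_0(\Omega)^3$ and using \eqref{taylor} with $\zvec'=\evec$,
we obtain
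\begin{align*}
\tfrac12\|\nabla\dvec\|^2+\int_\Omega W(\dvec)
&\le(\muvec,\dvec-\evec)+\tfrac L2\|\dvec-\evec\|^2+c\\
&\le\tfrac12\|\muvec\|^2+(L+1)\|\dvec\|^2+c.
\end{align*}
By \eqref{growth} this is again \eqref{co} with $H^1$ in place of $H^2$. The
integration by parts in \eqref{lap} produces the additional term
$-2\int_\Gamma\nabla W(\gvec)\cdot\dn\dvec$, whose modulus is at most
$c\|\dvec\|_{H^2}$ because $\gvec$ is bounded. Elliptic regularity then gives
\[
\|\dvec\|_{H^2}^2\le c(\|\Delta\dvec\|^2+\gamma^2)
\le c\big(1+\|\muvec\|^2+\|\dvec\|_{H^2}\big),
\]
and \eqref{co} follows from Young's inequality.

\emph{Inequality \eqref{key}.} By the trace theorem, the integrand in
\eqref{bdry} is at most $\frac k2\cD+c\|\gvec_t\|_{H^{-1/2}(\Gamma)}^2$. So
\eqref{key} holds with $k/2$ and $K+c\gamma^2$ in place of $k$ and $K$.

\emph{Passage to the limit.} If $\gvec_0$ is tr.-c. in $\Xi_{loc}^+$, then
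convergence $\gvec_m\to\gvec$ in $\cH_+(\gvec_0)$ takes place in $\Xi_{loc}^+$,
by the argument used for $\hvec_m$. The weak convergence of $\dvec_m$ in
$L^2(0,M;H^2)$ gives $\dvec|_\Gamma=\gvec$ and
$\dn\dvec_m\rightharpoonup\dn\dvec$ in $L^2(0,M;H^{1/2}(\Gamma))$. As
$\partial_t\gvec_m$ converges strongly in the dual space, \eqref{bdry} passes to
the limit.
\end{proof}

\section{A further property of the trajectory attractor}
\label{further}

Attraction in $\Theta_{loc}^+$ implies attraction in norm, as in
\cite[Section 4]{FR}. For a set $B$ of trajectories write
$B(t):=\{\wvec(t):\wvec\in B\}$, and let $\operatorname{dist}$ denote the
Hausdorff semidistance. Neither {\bf (H)} nor {\bf (W2)} is required here.

\begin{cor}
In the setting of Theorem~\ref{main}(i), or of its Dirichlet version, let
$B\subset\cK_\Sigma^+$ be bounded. Let $M>0$, put
$Z:=L^2(0,M;\Gdiv\times W^{1,4}(\Omega)^3)$, and let $\mathbb{Y}$ be a Banach
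space in which $X_0$ is compactly embedded. Then, as $t\to\infty$,
\[
\operatorname{dist}_Z\big(T(t)B,\cA_\Sigma\big)\to0,\qquad
\operatorname{dist}_{\mathbb{Y}}\big(B(t),\cA_\Sigma(0)\big)\to0.
\]
\end{cor}

\begin{proof}
By (F2) and (F1), the maps $\wvec\mapsto\wvec|_{(0,M)}\in Z$ and
$\wvec\mapsto\wvec(0)\in\mathbb{Y}$ are continuous in $\Theta_{loc}^+$. For
either map, the preimage of the $\varepsilon$-neighborhood of the image of
$\cA_\Sigma$ is a neighborhood of $\cA_\Sigma$, and so contains $T(t)B$ for
large $t$.
\end{proof}

\end{document}
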